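\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathscr{R}}
\newcommand{\St}{\mathscr{F}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{No Convergent Rewriting for Linear Relations and the ZX-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A terminating and confluent rewriting system turns a complete axiomatisation into a method of calculation. For string diagrams, laws such as commutativity stand in the way, and the established remedy is to build commutative (co)monoids or Frobenius algebras into the diagrams themselves. We show that this remedy cannot succeed for two of its principal applications. When only connectivity matters, the calculus of linear relations over a field and the phase-free and stabiliser ZX-calculi have no convergent presentation. This holds even with infinitely many rules, and whichever commutative (co)monoids and Frobenius algebras are absorbed. It holds for every choice of generators, the antipode or the Hadamard gate being treated as a mark on wires. For the Clifford+T and full ZX-calculi, and for the ZH- and ZW-calculi, we exclude every convergent presentation whose left-hand sides have bounded size, up to the arities of spiders. In particular, none of these calculi has a finite one.
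\end{abstract}

\maketitle

\section{Introduction}

Many categories of processes now have complete axiomatisations by string diagrams. Two prominent examples are linear relations, presented by interacting Hopf algebras~\cite{BSZ17}, and linear maps between qubits, presented by the ZX-calculus~\cite{CD11,Bac14,JPV20}. Completeness guarantees that every true equation has a derivation, but it does not say how to find one. The ideal answer would be a \emph{convergent} presentation: a set of directed rules which, applied in any order, bring every diagram to a normal form that depends only on its meaning.

The first obstacle is commutativity. A multiplication and the same multiplication with crossed inputs are sub-diagrams of one another, so neither can be preferred. The rewriting theory of string diagrams meets this by moving such laws into the data structure. Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi do so for one or several Frobenius algebras~\cite{pt1}. Milosavljevi\'c, Piedeleu and Zanasi do so for commutative (co)monoids~\cite{MPZ25}, and propose confluence and matrix-like theories as the next subjects of study. Behind this programme lies a basic question: once enough structure has been absorbed, can the remaining equations be completed to a convergent system?

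To see what is at stake, consider the relation $x=y=z$. Any two of the equations
\[
x=y,\qquad y=z,\qquad z=x
\]
describe it, but choosing two breaks its symmetry, and keeping all three is redundant. A normal form can do neither. It must display every symmetry of its meaning, since otherwise permuting its boundary would give a second normal form. And, as we shall prove, it cannot be redundant, because its sub-diagrams are normal forms too. In this example Frobenius structure resolves the conflict, by replacing the three equations with a single spider. We show that for the seven-bit Hamming code no spider can resolve it.

We obtain two results.
\begin{itemize}
\item Linear relations over any field, the phase-free ZX-calculus and the stabiliser ZX-calculus have no convergent presentation, \emph{finite or infinite}, modulo any collection of commutative monoids, comonoids and Frobenius algebras (Theorem~\ref{thm:A}). For the ZX-calculus a single state on seven qubits is responsible. The generators are arbitrary, provided that the antipode (when it is not the identity) or the Hadamard gate is treated as a mark on wires. For the usual ZX generators this proviso is not needed.
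\item A calculus of qubit tensors that expresses all Boolean-valued tensors has no convergent presentation whose left-hand sides have bounded size (Theorem~\ref{thm:B}). Rules may have parameters and spiders of variable arity; alternatively, any number of Frobenius algebras may be absorbed. This covers the Clifford+T and full ZX-calculi, the ZH-calculus and the ZW-calculus, with any additional ordinary generators.
\end{itemize}
Both results concern diagrams in which only connectivity matters. This is the standard convention for the ZX-calculus, and it is automatic once a Frobenius algebra is absorbed. For the acyclic diagrams of~\cite{MPZ25}, a much shorter argument shows that matrices already have no convergent presentation (Proposition~\ref{prop:onesided}).

\medskip
\noindent\textit{Synopsis.} Section~\ref{sec:prelim} fixes the notions of diagram and of rewriting modulo structure. Section~\ref{sec:linear} treats the linear and stabiliser calculi, and Section~\ref{sec:universal} the universal ones. Section~\ref{sec:conclusions} compares the results with earlier work and lists the cases left open. Two routine verifications about spider fusion are in Appendix~\ref{app}.

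\section{Preliminaries}\label{sec:prelim}

With cups and caps available, inputs can be bent into outputs. We therefore work with undirected diagrams that have a single list of legs. Generators may have interchangeable ports, as in~\cite{Car21}.

\begin{defi}[Signatures]
A \emph{signature} $\Sigma$ is a set, possibly infinite, of \emph{generators}. Each generator has a finite set of \emph{ports}, divided into a list of \emph{blocks}. Ports in the same block are interchangeable. A generator is \emph{ordinary} if all its blocks are singletons. A \emph{spider family} is a sequence of generators $s_0,s_1,s_2,\dots$, called \emph{spiders}, in which $s_n$ has a single block of size $n$. Distinct families are disjoint.
\end{defi}

\begin{defi}[Diagrams]
Fix a signature and a group $\Lambda$ of \emph{marks}, either trivial or $\Z/2$. A \emph{diagram} with \emph{legs} $1,\dots,n$ consists of finitely many \emph{vertices} and \emph{wires}. Each vertex is labelled by a generator and has ports, divided into blocks, as its label prescribes. Each wire carries a mark in $\Lambda$, and either has two ends or is a circle with none. The ends of wires are in bijection with the ports and legs. Diagrams are identified up to isomorphisms that preserve all these data and fix the legs.

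A \emph{symmetry} of a diagram is a permutation of its vertices, ports and legs that preserves labels, incidence, blocks, wires and marks. Unlike an isomorphism, it may move the legs. The symmetries form a finite group.
\end{defi}

A wire with mark $0$ is \emph{unmarked}. A wire is a \emph{loop} if both its ends are at one vertex, \emph{inner} if it joins two different vertices, and \emph{bare} if it joins two legs.

\begin{defi}[Contexts and factors]
A \emph{context} $C$ acts on a diagram $D$ by placing another diagram beside it, joining some legs in pairs, and numbering the remaining legs. Marks add when wires are joined. We write $C[D]$ for the result, and call $D$ a \emph{factor} of $C[D]$.
\end{defi}

One obtains factors of a diagram by permuting its legs, by changing the mark on a wire that ends in a leg, by deleting a connected component, or by \emph{cutting} a wire into two halves that end in new legs. Contexts are the undirected form of the decompositions $c_1;(id\oplus -);c_2$ by which rewriting is defined in~\cite{pt1,MPZ25}.

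\begin{defi}[Interpretations]
We use two ways of assigning a \emph{value} to each diagram.
\begin{itemize}
\item A \emph{linear interpretation} over a field $k$ gives each generator a subspace of $k^{\mathrm{ports}}$, invariant under permutations within blocks. A wire with mark $m$ imposes $x=(-1)^m x'$ on its ends. The value of a diagram is the space of assignments to its legs that extend to an assignment to all ports satisfying all constraints.
\item A \emph{qubit interpretation} over a commutative semiring $K$ gives each generator a tensor $\{0,1\}^{\mathrm{ports}}\to K$, invariant under permutations within blocks. An unmarked wire is the identity matrix, and a marked wire is a fixed symmetric matrix whose square is the identity. The value of a diagram is the contraction of this tensor network.
\end{itemize}
\end{defi}

In both cases the value of a diagram is invariant under the permutation of legs induced by any symmetry.

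\begin{defi}[Rewriting modulo structure]
A \emph{rule} is a pair $\langle l,l'\rangle$ of diagrams with the same legs and the same value. Over $\C$, we also admit rules whose two tensors differ by a non-zero factor. The rule rewrites $C[l]$ to $C[l']$ for every context $C$.

A \emph{structure} is a terminating and confluent set $\St$ of rules, possibly empty. We write $\equiv$ for the equivalence it generates, and call a diagram \emph{reduced} if no rule of $\St$ applies to it. A further set $\R$ of rules rewrites $D$ to $D'$ \emph{modulo} $\St$ if $D\equiv C[l]$ and $C[l']\equiv D'$ for some $C$ and some $\langle l,l'\rangle\in\R$. We call $\R$ a \emph{convergent presentation} modulo $\St$ if this relation is terminating and confluent on $\equiv$-classes, and any two diagrams with the same value are convertible.
\end{defi}

\begin{exa}[Monoids and Frobenius algebras]\label{ex:fusion}
A commutative monoid is given by generators $\mu_n$, $n\geq 0$, with two blocks: one \emph{root} and $n$ \emph{leaves}. Its rules are the following.
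\begin{itemize}
\item[(M1)] If an unmarked wire joins the root of one such vertex to a leaf of another, the two vertices fuse and the wire disappears.
\item[(M2)] $\mu_1$ becomes an unmarked wire.
\end{itemize}
In undirected diagrams a commutative comonoid is the same thing.

A special commutative Frobenius algebra, with an abelian group $\Phi$ of phases, is given by a spider family $s^\alpha$ for each $\alpha\in\Phi$ and a mark $\varepsilon\in\Lambda$. Its rules are the following.
\begin{itemize}
\item[(F1)] Two of its spiders joined by a wire of mark $\varepsilon$ fuse, and their phases add.
\item[(F2)] A loop of mark $\varepsilon$ at one of its spiders is deleted.
\item[(F3)] $s^0_2$ becomes a wire of mark $\varepsilon$.
\item[(F4)] $s^0_0$ becomes an unmarked circle.
\end{itemize}
The Z- and X-spiders of the ZX-calculus are two such algebras, both with $\varepsilon=0$. For linear relations, the equality spiders have $\varepsilon=0$. The spiders $x_1+\dots+x_n=0$ fuse through the antipode, so they have $\varepsilon=1$, or $\varepsilon=0$ in characteristic two.
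\end{exa}

\begin{prop}\label{prop:fusion}
The rules of any collection of commutative monoids and Frobenius algebras, on disjoint sets of generators, form a structure.
\end{prop}
\begin{proof}
This is the usual spider theorem; the verification is in Appendix~\ref{app}.
\end{proof}

\begin{rem}
The fusion rules may also be placed in $\R$ instead of $\St$, so that spiders are fused but never split. It matters that both options are covered. If the Z- and X-algebras are both in $\St$, then both sides of the bialgebra law are factors of a bare wire modulo $\equiv$, which defeats convergence up to scalars for a trivial reason. The cases with real content are those in which less is absorbed.
\end{rem}

\section{The Linear and Stabiliser Calculi}\label{sec:linear}

We first isolate the two properties of normal forms on which everything depends. We then show that normal forms have no redundancy, and that certain symmetries cannot be displayed without it.

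\subsection{Normal forms and their symmetries}

\begin{defi}[Normal form system]
A \emph{normal form system} is a class $\NF$ of diagrams which is closed under factors, and in which distinct diagrams have distinct values. It \emph{covers} a subspace if some member has that subspace as its value. It covers a tensor if the value of some member is a non-zero multiple of it.
\end{defi}

\begin{lem}\label{lem:system}
If $\R$ is a convergent presentation modulo $\St$, then the diagrams that are reduced and irreducible modulo $\St$ form a normal form system. It covers every subspace, and every non-zero tensor, that is the value of a diagram.
\end{lem}
\begin{proof}
A rewriting step on $D$ gives one on $C[D]$, so the class is closed under factors. Two members with the same value are convertible. By confluence they are $\equiv$-equivalent, and as both are reduced they are equal. By termination, every diagram rewrites to a member.
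\end{proof}

\begin{lem}\label{lem:symmetry}
Let $N$ belong to a normal form system. Every permutation $\sigma$ of the legs that preserves the value of $N$ is induced by a symmetry of $N$.
\end{lem}
\begin{proof}
The diagram $\sigma N$ is a factor of $N$ with the same value. Hence it is isomorphic to $N$, and an isomorphism between the two is the required symmetry.
\end{proof}

This classical argument suffices in the acyclic setting of~\cite{MPZ25}. There, rewriting takes place in the prop $\mathbf{S}_\Sigma+\mathbf{CMon}$ freely generated by a monoidal signature and one commutative monoid.

\begin{prop}\label{prop:onesided}
The prop of matrices over a semiring with $1\neq 0$ has no convergent presentation on $\mathbf{S}_\Sigma+\mathbf{CMon}$, whatever the signature $\Sigma$. The same holds for a commutative comonoid.
\end{prop}
\begin{proof}
Let $d\colon 1\to 2$ be the normal form of the copying matrix, and $\sigma$ the crossing. Then $d;\sigma$ is irreducible and denotes the same matrix, so $d;\sigma=d$. In the cospan of hypergraphs that interprets $d$~\cite{MPZ25}, every node is a source of at most one hyperedge, and the two output nodes are distinct. Since $d;\sigma=d$, some automorphism fixes the input node and exchanges the output nodes. An automorphism that fixes a node also fixes the hyperedge leaving it, and all targets of that hyperedge. So no directed path leads from the input to an output. By induction on terms, a matrix entry is zero when there is no such path, a contradiction. Transposition gives the dual statement.
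\end{proof}

\subsection{Normal forms have no redundancy}

For the rest of this section we are in one of three settings.
\begin{itemize}
\item[(a)] The signature is arbitrary and the interpretation is linear over $k$. If $k$ does not have characteristic two, then $\Lambda=\Z/2$.
\item[(b)] The signature is arbitrary, every generator denotes a complex multiple of a stabiliser state, and $\Lambda=\Z/2$, with marked wires denoting the Hadamard matrix $H$.
\item[(c)] The group $\Lambda$ is trivial, and every generator is a scalar, the Hadamard gate, or a Z- or X-spider whose phase is a multiple of $\pi/2$.
\end{itemize}

In setting (a), put $\kappa=E=k$. In settings (b) and (c), put $\kappa=\F_2$, and let $E=\F_2^2$ be the group $\{I,X,Y,Z\}$ of Pauli matrices up to phase. Recall that contracting stabiliser tensors gives a multiple of a stabiliser state. Recall also that the Pauli operators having a given stabiliser state on $j$ qubits as an eigenvector form a subspace of $E^j$ of dimension $j$. We call this subspace the \emph{space} of the tensor. In setting (a), the space of a value is the value itself.

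Let $N$ be a diagram with $n$ legs in which every connected component has a leg. In settings (b) and (c), assume that its value is not zero. A \emph{box} of $N$ is a vertex together with all its loops, and the ports of the box are those not on loops. A bare wire also counts as a box, with two interchangeable ports joined to its legs. Write $L_v$ for the space of a box $v$. It is invariant under permutations of the ports of $v$ within blocks.

The space of a wire $e$ with mark $m$ is $K_e=\{(x,s^m x): x\in E\}$, where $s$ is negation in setting (a), and otherwise exchanges $X$ and $Z$. Consider the linear maps
\[
\partial\colon \bigoplus_{v} L_v\longrightarrow \bigoplus_{e \text{ inner}} E^2/K_e,
\qquad\qquad
\beta\colon \ker\partial\longrightarrow E^n .
\]
The first reads off the entries at the two ends of each inner wire. The second reads off the entries at the ports joined to legs, and transports them to the legs by $s^m$.

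In setting (a), the image of $\beta$ is the value of $N$, by definition. In the other settings, the image of $\beta$ is contained in the space of the value of $N$. Indeed, given an element of $\ker\partial$, apply its Pauli matrices to the ports of all boxes. This changes each box by a phase, and the two matrices on each inner wire cancel up to a phase, so that only those at the legs remain.

A non-zero element of $\ker\beta$ is a degree of freedom invisible from outside. A failure of $\partial$ to be surjective is a dependency among the constraints. The next lemma excludes both.

\begin{lem}[No redundancy]\label{lem:exact}
Let $N$ be as above, and let $V$ be the space of its value. If $N$ belongs to a normal form system $\NF$, then $\beta$ identifies $\ker\partial$ with $V$, and $\partial$ is surjective. Thus there is an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow V\longrightarrow \bigoplus_v L_v \longrightarrow \bigoplus_{e \text{ inner}} E^2/K_e\longrightarrow 0 .
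\end{equation}
\end{lem}
\begin{proof}
We start with a construction that applies to any non-empty set $S$ of inner wires. Every component has a leg, so some box $v$ has a port on a wire $e\in S$ and a port on a wire $f\notin S$. Let $N'\in\NF$ be obtained by cutting $e$, and also cutting $f$ if it is inner. Call $a$ and $a'$ the legs created from $e$, where $a$ is joined to $v$ and the mark of $e$ is put on the wire to $a'$. Call $c$ the leg of $N'$ joined to $v$ along $f$.

Let $\tau$ be the operation that exchanges $a$ and $a'$. When $\Lambda=\Z/2$, let $\tau'$ exchange them and also change the marks on both their wires. The diagrams $\tau N'$ and $\tau' N'$ are factors of $N'$, so they belong to $\NF$. Neither is isomorphic to $N'$: the legs $a$ and $c$ are joined to the same vertex in $N'$, and to different vertices after the exchange. Therefore
\begin{equation}\label{eq:noflip}
\text{the value of $N'$ is invariant under neither $\tau$ nor, if $\Lambda=\Z/2$, under $\tau'$.}
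\end{equation}

\textit{Setting (a).} Suppose that $\partial$ is not surjective. Then there are functionals $\varphi_e$ on the lines $E^2/K_e$, not all zero, whose sum vanishes on the image of $\partial$. Take $S=\{e:\varphi_e\neq 0\}$. An assignment that satisfies the constraints of $N'$ satisfies those of all wires in $S\setminus\{e\}$, and hence that of $e$. So $x_a=x_{a'}$ holds throughout the value of $N'$. That value is then invariant under $\tau$, against~\eqref{eq:noflip}.

Suppose that $0\neq w\in\ker\beta$, and take for $S$ the set of wires on which $w$ is non-zero. Read in $N'$, the element $w$ has the same non-zero entry at $a$ and $a'$, and vanishes at all other legs. So the value of $N'$ is stable under adding any $t\in k$ to both $x_a$ and $x_{a'}$. Taking $t=-x_a-x_{a'}$ shows that it is invariant under $(x_a,x_{a'})\mapsto(-x_{a'},-x_a)$. This is the effect of $\tau'$, and in characteristic two it is the effect of $\tau$. Again~\eqref{eq:noflip} is contradicted.

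\textit{Settings (b) and (c).} Suppose that $0\neq w\in\ker\beta$, and again let $S$ be the set of wires on which $w$ is non-zero. Let $Q\in\{X,Y,Z\}$ be the entry of $w$ at the port of $v$ on $e$. Read in $N'$, the element $w$ shows that the value of $N'$ is an eigenvector of $Q\otimes Q$ acting on the legs $a,a'$. Write this value as a family of $2\times 2$ matrices $\Psi_i$, with rows and columns given by $a$ and $a'$, and with $i$ ranging over assignments to the other legs. As $Q^{\mathsf T}=\pm Q$, there is a constant $\lambda$ such that $Q\Psi_iQ=\lambda\Psi_i$ for all $i$.

Rejoining the cut wires gives the non-zero value of $N$, so some $\Psi_i$ has non-zero trace. Hence $\lambda=1$. Every $\Psi_i$ thus commutes with $Q$, and is a linear combination of $I$ and $Q$. If $Q$ is $X$ or $Z$, then $\Psi_i^{\mathsf T}=\Psi_i$, which is invariance under $\tau$. If $Q=Y$, then $H\Psi_i^{\mathsf T}H=\Psi_i$, which is invariance under $\tau'$. In setting (b), both contradict~\eqref{eq:noflip}.

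In setting (c) we must check that $Q\neq Y$. The component of $w$ in $L_v$ is non-zero, and has the entry $I$ at the port on $f$. The space of the Hadamard gate has no such element. A spider with loops is a spider, and such an element consists of entries $I,Z$ for a Z-spider and of entries $I,X$ for an X-spider. So $Q\neq Y$, and $\beta$ is injective in both settings.

Finally, let $j$ be the number of inner wires. The domain of $\partial$ has dimension $n+2j$ and its codomain has dimension $2j$. Its kernel embeds in $V$, which has dimension $n$. So $\partial$ is surjective and the embedding is onto.
\end{proof}

\subsection{Symmetries that force redundancy}

Let $\Gamma$ be a finite group. Call a finite-dimensional $\kappa\Gamma$-module a \emph{virtual permutation module} if its class in the Grothendieck group, taken with respect to short exact sequences, is an integer combination of classes of permutation modules. This property is preserved by induction from a subgroup, and by restriction along a homomorphism.

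\begin{lem}\label{lem:virtual}
In the situation of Lemma~\ref{lem:exact}, $V$ is a virtual permutation module for every group $\Gamma$ of symmetries of $N$.
\end{lem}
\begin{proof}
First consider $\kappa^B$ as a module for the symmetric group on a non-empty finite set $B$. Let $M$ be the submodule of vectors with sum zero, and $M_0\subseteq M$ that of its constant vectors. A submodule containing a vector $x$ with $x_i\neq x_j$ contains $x-(i\,j)x$, whose translates span $M$. So $M/M_0$ is simple or zero, while $M_0$ and $\kappa^B/M$ carry the trivial action. It follows that all composition factors of $\kappa^B$ are virtual permutation modules.

Now $L_v$ is a submodule of a sum of such modules $\kappa^B$, for the product of the symmetric groups on the blocks of $v$. By the Jordan--H\"older theorem it is a virtual permutation module for that product. The stabiliser of $v$ in $\Gamma$ acts through this product, and $\bigoplus_v L_v$ is a sum of modules induced from these stabilisers. So it is a virtual permutation module for $\Gamma$. The same argument applies to $\bigoplus_e E^2/K_e$, with the two ends of a wire as a block. Since~\eqref{eq:exact} is a sequence of $\kappa\Gamma$-modules, the claim follows.
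\end{proof}

It remains to exhibit values that do not have this property.

\begin{defi}[Test codes]
If $k$ has characteristic $\ell>0$, let $G$ be the multiplicative group of $\F_{\ell^3}$. Let $V_k\subseteq k^G$ be spanned by the functions $x\mapsto \mathrm{Tr}(ax)$, for $a\in\F_{\ell^3}$, where $\mathrm{Tr}$ is the trace to $\F_\ell$.

If $k$ has characteristic zero, let $G=Q_8\times\Z/3$ act on the rational quaternions. Here $Q_8$ acts by left multiplication, and a generator of $\Z/3$ by right multiplication by $(-1+\mathbf i+\mathbf j+\mathbf k)/2$. Let $V_k\subseteq k^G$ be spanned by the functions $g\mapsto\varphi(g\cdot 1)$, for rational linear functionals $\varphi$.

The \emph{Steane state} is $\sum_{x\in V_{\F_2}}|x\rangle$, on seven qubits. In each case the legs are the elements of $G$, and the value is invariant under translation by $G$.
\end{defi}

\begin{lem}\label{lem:codes}
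Let $\Gamma\to G$ be a surjection of finite groups. Then $V_k$ is not a virtual permutation module for $\Gamma$. For $k=\F_2$, neither is the space of the Steane state.
\end{lem}
\begin{proof}
In characteristic $\ell$, put $n=\ell^3-1$ and let $\theta$ generate $G$. Let $\gamma\in\Gamma$ act on functions by $f(x)\mapsto f(\theta x)$. On a permutation module, the characteristic polynomial of $\gamma$ is a product of polynomials $t^m-1$. So all primitive $n$-th roots of unity in $\bar k$ occur as eigenvalues with the same algebraic multiplicity. Multiplicities are additive in exact sequences, so the same holds on a virtual permutation module.

Over $\bar k$, the space $V_k$ has the basis $x,x^\ell,x^{\ell^2}$, with eigenvalues $\theta,\theta^\ell,\theta^{\ell^2}$. As $n\geq 7$, there are at least four primitive $n$-th roots of unity, so some occur and some do not. The space of the Steane state is $V_{\F_2}\oplus V_{\F_2}^\perp$. The Hamming code $V_{\F_2}^\perp$ is the sum of $V_{\F_2}$ and the line of constants. So again exactly three of the six primitive seventh roots occur.

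In characteristic zero all the characters concerned have rational values, and we may compute over $\C$. The quaternions complexify to the $2\times2$ matrices, so the character of $V_k$ is $\psi+\bar\psi$. Here $\psi\neq\bar\psi$ is the product of the two-dimensional irreducible character of $Q_8$ with a non-trivial character of $\Z/3$. Every non-trivial subgroup of $G$ contains an element of order two or three, and such an element acts in $\psi$ as a scalar other than $1$. So the fixed space in $\psi$ of any subgroup of $\Gamma$ has dimension $0$ or $2$. By Frobenius reciprocity, $\psi$ has even multiplicity in every virtual permutation module. In $V_k$ it has multiplicity one.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:A}
In setting (a), no normal form system covers $V_k$. In settings (b) and (c), no normal form system covers the Steane state. Consequently, in these settings, linear relations over $k$, the phase-free ZX-calculus and the stabiliser ZX-calculus have no convergent presentation, finite or infinite, modulo any structure.
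\end{thm}
\begin{proof}
Suppose that $N$ is a member with the value in question. Deleting the components without legs gives a factor whose value is the same, up to a non-zero scalar in the case of tensors. So we may assume that every component has a leg. Let $\Gamma$ be the group of symmetries of $N$ that act on the legs as translations by $G$. By Lemma~\ref{lem:symmetry} it maps onto $G$. Lemmas~\ref{lem:virtual} and~\ref{lem:codes} now contradict each other.

The last claim follows from Lemma~\ref{lem:system}. Indeed $V_k$ is a linear relation, and the Tanner graph of any parity-check matrix for $V_{\F_2}$ is a phase-free ZX-diagram for a non-zero multiple of the Steane state.
\end{proof}

Since the set of rules is unrestricted, the theorem includes schemes of unbounded size, such as local complementation and pivoting. It also constrains larger fragments.

\begin{cor}\label{cor:nonclifford}
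Suppose that a fragment of the ZX-calculus containing the phase-free one has a convergent presentation in the usual generators, modulo any structure. Then the normal form of the Steane state contains a spider whose phase is not a multiple of $\pi/2$.
\end{cor}
\begin{proof}
The normal forms without such spiders constitute a normal form system in setting (c), or in setting (b) if Hadamard gates are treated as marks.
\end{proof}

\section{The Universal Calculi}\label{sec:universal}

For general tensors there is no counterpart of the sequence~\eqref{eq:exact}, and we need a different argument. Rules of bounded size inspect only small parts of a diagram, so a normal form can be taken apart and reassembled into others. We shall assemble one that has a rotational symmetry but no mirror symmetry, although its value has both.

Throughout this section the interpretation is a qubit interpretation over any commutative semiring. We assume that there is a bound $b$ on the sizes of the blocks of all generators other than spiders. Ordinary generators are therefore unrestricted.

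\subsection{Locality}

\begin{defi}[Bounded rules]
A set of rules is \emph{bounded} if, for some $r$, every left-hand side has at most $r$ vertices and wires in total. It is a \emph{bounded scheme} if, for some $r$:
\begin{itemize}
\item this bound holds when wires that end in a leg are not counted;
\item whenever a spider in a left-hand side has more than $2r$ ports, adding or removing legs at it, so that it keeps more than $2r$ ports, gives another left-hand side.
\end{itemize}
\end{defi}

Right-hand sides are arbitrary. Every finite set of rules is bounded, and so is a finite set of rules with real parameters. Spider fusion and the colour-change rule, read from a single spider, are bounded schemes.

\begin{defi}[Patterns]
An \emph{$r$-pattern} of a diagram $D$ is a pair $(A,W)$ with $|A|+|W|\leq r$. Here $A$ is a set of vertices, and $W$ is a set of wires all of whose ends are at vertices in $A$.

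The pattern \emph{occurs} in a diagram $N$ if $A$ and $W$ can be mapped injectively into $N$, preserving marks, labels, and the vertex and block of every wire end. One relaxation is allowed: a spider with more than $2r$ ports may be sent to any spider of the same family with more than $2r$ ports.

A class $\NF$ is \emph{$r$-local} if it contains $D$ whenever all $r$-patterns of $D$ occur in some one $N\in\NF$ that has at least one leg.
\end{defi}

\begin{prop}\label{prop:local}
Suppose that $\St$ is empty and $\R$ is a bounded scheme, or that $\St$ consists of the rules of some Frobenius algebras and $\R$ is bounded. Then the class of diagrams that are reduced and irreducible modulo $\St$ is $r$-local for some $r$.
\end{prop}
\begin{proof}
The proof follows a left-hand side through a sequence of fusions, and is given in Appendix~\ref{app}.
\end{proof}

\subsection{The normal form of an affine plane}

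Let $p$ be a prime and $P=\F_p^2$. Define a tensor $T_p$ whose legs are the affine lines of $P$. Its entry is $1$ if the legs assigned $1$ are exactly the lines through some point, and $0$ otherwise. It is invariant under translation by $P$.

From here to the end of Section~\ref{sec:chiral}, let $\NF$ be an $r$-local normal form system, and let $p>\max(r^2,2r,b,2)$. We suppose, for a contradiction, that the value of some $N\in\NF$ is a non-zero multiple of $T_p$.

By Lemma~\ref{lem:symmetry}, the symmetries of $N$ that induce translations form a group that maps onto $P$. Let $\Gamma$ be a Sylow $p$-subgroup of this group; it still maps onto $P$. A \emph{direction} is a one-dimensional subspace $\delta\subseteq P$, and $\Gamma_\delta$ is its preimage in $\Gamma$. These subgroups are normal of index $p$, and any two of them generate $\Gamma$.

\begin{defi}[Pieces]
A vertex, leg or wire of $N$, other than a circle, is \emph{central} if $\Gamma$ fixes it. It \emph{has direction} $\delta$ if its stabiliser is $\Gamma_\delta$. Otherwise no $\Gamma_\delta$ fixes it, and we call it \emph{free}. A \emph{piece} is a connected component, under incidence, of the set of free vertices and free wires. Its \emph{terminals} are the vertices that are not free and lie at an end of one of its wires.
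\end{defi}

These classes are $\Gamma$-invariant, by normality. As $p$ is odd, an element of $\Gamma$ that fixes a wire fixes both its ends. So all wires at a free vertex are free, and a wire at a vertex of direction $\delta$ is free or has direction $\delta$. A leg, and the wire ending in it, have the direction of the corresponding line.

Every terminal is a spider with at least $p$ ports. Indeed, it is fixed by some $\Gamma_\delta$, which moves the port of a free wire within its block. An orbit of a $p$-group that is not a point has at least $p$ elements, and $p>b$.

\begin{lem}\label{lem:piece}
Some piece has two terminals with different directions.
\end{lem}
\begin{proof}
Suppose not. Choose a direction $\delta$ and an element $\zeta\in\Gamma\setminus\Gamma_\delta$. Let $\Omega$ consist of everything of direction $\delta$, together with all pieces that have a terminal of direction $\delta$. This set is $\Gamma$-invariant.

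Let a wire $e$ end at a leg or non-central vertex $u$. We claim that $e\in\Omega$ if and only if $u\in\Omega$. If $u$ is free, the two lie in the same piece. If $u$ has direction $\delta'$, then either $e$ has direction $\delta'$, or $e$ lies in a piece all of whose non-central terminals have direction $\delta'$. The claim holds in each case.

Consider the permutation that acts as $\zeta$ on $\Omega$, including the ends of its wires, and as the identity elsewhere. By the claim, it respects incidence at legs and non-central vertices. At a central vertex it permutes the ports on wires of $\Omega$ as $\zeta$ does and fixes the others, so it preserves blocks. It is therefore a symmetry of $N$.

This symmetry moves every line of direction $\delta$ and fixes all other lines. It sends the set of lines through a point to a set consisting of $p$ lines through that point and one line missing it. So it does not preserve the value of $N$, a contradiction.
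\end{proof}

\subsection{A chiral normal form}\label{sec:chiral}

Fix a piece $B$ with terminals $v$ and $w$ of different directions. Choose coordinates $(x,y)$ on $P$ so that these directions are $\{x=0\}$ and $\{y=0\}$ respectively. For each terminal $u$ of $B$, choose a linear form $\pi_u$ on $P$. It is zero if $u$ is central, and otherwise its kernel is the direction of $u$. We use the same form for terminals of the same direction, with $\pi_v=x$ and $\pi_w=y$. For any $\F_p$-vector space $U$, the same formula defines a map $\pi_u\colon U^2\to U$.

Let $\Theta$ be a finite simple graph without isolated nodes, with each arc oriented. Let $U$ be the $\F_p$-vector space whose basis consists of the nodes and arcs of $\Theta$. For an arc $\alpha\colon a\to a'$ and $(x,y)\in P$, put
\[
t(\alpha,x,y)=\bigl(a+x(a'-a),\ \alpha+y(a'-a)\bigr)\in U^2 .
\]
These vectors are pairwise distinct.

\begin{defi}[Assembly]
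The diagram $D_\Theta$ has a copy $B_t$ of the piece $B$ for each vector $t=t(\alpha,x,y)$. It also has a vertex for each pair of the form $(u,\pi_u(t))$, with $u$ a terminal of $B$. A wire end that lies at $u$ in $N$ is attached, in the copy $B_t$, to $(u,\pi_u(t))$. This vertex is a spider of the same family as $u$, with as many ports as are needed.
\end{defi}

Let $d_u\geq 1$ be the number of wire ends of $B$ at $u$. The formula for $t$ shows that the spiders $(u,i)$ are of three kinds.
\begin{itemize}
\item If $u$ is central, there is a single spider $(u,0)$, which meets every copy of $B$. We call it central as well.
\item If $\pi_u=x$ and $i$ is a node $a$, we call $(u,a)$ a \emph{hub over} $a$. It has $p\,d_u\deg(a)$ ports, and meets only copies that belong to arcs at $a$.
\item In all other cases $i$ determines the arc $\alpha$. The spider meets only copies that belong to $\alpha$, and it has $p\,d_u$ ports.
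\end{itemize}

\begin{lem}\label{lem:assembly}
Any diagram $D$ obtained from $D_\Theta$ by adding legs to spiders $(u,i)$ belongs to $\NF$.
\end{lem}
\begin{proof}
We show that every $r$-pattern of $D$ occurs in $N$, by means of a random map. Choose a linear form $\lambda\colon U\to\F_p$ uniformly at random, and apply it in both coordinates to get $\lambda\colon U^2\to P$. Then choose, for each $t$ independently, a uniformly random preimage $\gamma_t\in\Gamma$ of $\lambda(t)$. Send the copy in $B_t$ of a vertex or wire $o$ of $B$ to $\gamma_t o$, and send $(u,\pi_u(t))$ to $\gamma_t u$.

The latter is well defined, because $\gamma_t u$ depends only on $u$ and $\pi_u(\lambda(t))=\lambda(\pi_u(t))$. The map preserves incidence, blocks, marks, and the labels of vertices in the copies $B_t$. It sends $(u,i)$ to a spider of the same family, and both have at least $p>2r$ ports.

We claim that two distinct vertices or wires in its domain have the same image with probability at most $1/p$. They never do if one is a spider $(u,i)$ and the other is not, or if they lie in the same copy $B_t$. Two cases remain.

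Suppose that they are copies of $o$ in $B_t$ and of $o'$ in $B_{t'}$, with $t\neq t'$. The vector $\lambda(t'-t)$ is uniformly distributed on a non-zero subspace of $P$. So $\gamma_t^{-1}\gamma_{t'}$ is uniformly distributed on the preimage of that subspace, a subgroup containing some $\Gamma_\delta$. As $o'$ is free, its orbit under this subgroup has at least $p$ elements. Hence $\gamma_t^{-1}\gamma_{t'}o'=o$ with probability at most $1/p$.

Suppose that they are $(u,i)$ and $(u',i')$, with $i=\pi_u(t)$ and $i'=\pi_{u'}(t')$. Their images differ unless $u$ and $u'$ have the same direction $\delta$. If $i=i'$, we may take $t=t'$, and the images differ because $u\neq u'$. If $i\neq i'$, the class of $\gamma_t^{-1}\gamma_{t'}$ in $\Gamma/\Gamma_\delta\cong\F_p$ is $\lambda(i'-i)$, which is uniformly distributed. At most one class takes $u'$ to $u$. This proves the claim.

An $r$-pattern has fewer than $r^2<p$ pairs of elements, so the map is injective on it with positive probability. By locality, $D\in\NF$.
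\end{proof}

\begin{lem}\label{lem:chiral}
There is a diagram $D\in\NF$ with three distinguished legs, such that some symmetry permutes them cyclically and fixes all other legs, but no symmetry exchanges the first two and fixes all other legs.
\end{lem}
\begin{proof}
Let $\Delta$ be the largest number of ports of a vertex of $N$, and put $m=3\Delta$. Start from the oriented cycle
\[
h_0\to f_0\to g_0\to h_1\to f_1\to g_1\to h_2\to f_2\to g_2\to h_0 .
\]
Obtain $\Theta$ by adding arcs from the $f_i$ and $g_i$ to new nodes of degree one, until $\deg(f_i)=m$ and $\deg(g_i)=m^2$. Obtain $D$ from $D_\Theta$ by adding a distinguished leg to each hub $(v,h_i)$, and one further leg to each central spider. By Lemma~\ref{lem:assembly}, $D\in\NF$. The rotation of $\Theta$ of order three acts on $U$ and permutes the vectors $t$. This gives the cyclic symmetry.

The non-central vertices of $D$ fall into three classes by their numbers of ports. Hubs over the $g_i$ have at least $pm^2$ ports; call them \emph{large}. Hubs over the $f_i$ have at least $pm$ and at most $pm\Delta<pm^2$; call them \emph{medium}. All others have at most $2p\Delta+1<pm$; call them \emph{small}. Call a path \emph{forward} if it avoids the central spiders and meets exactly two vertices that are not small, first a medium one and then a large one.

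There is a forward path from $(v,h_0)$ to $(v,h_1)$. Indeed, for each arc $\alpha\colon a\to a'$ there is a path from $(v,a)$ through $B_{t(\alpha,0,0)}$ to $(w,\alpha)$, and on through $B_{t(\alpha,1,0)}$ to $(v,a')$. Its intermediate vertices are small. Concatenate these paths along $h_0\to f_0\to g_0\to h_1$.

There is no forward path from $(v,h_1)$ to $(v,h_0)$. On a path that avoids the central spiders, consecutive hubs lie over equal or adjacent nodes of $\Theta$. So on a forward path starting over $h_1$, the medium hub lies over $f_1$, and the large hub lies over $g_1$ or $g_0$. The only $h_i$ that can then be reached through small vertices is $h_2$ or $h_1$, respectively.

A symmetry that fixes the legs at the central spiders fixes those spiders, and it preserves numbers of ports. So it takes forward paths to forward paths, and cannot exchange $(v,h_0)$ and $(v,h_1)$.
\end{proof}

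\subsection{The impossibility theorem}

\begin{thm}\label{thm:B}
For $p>\max(r^2,2r,b,2)$, no $r$-local normal form system covers $T_p$. Consequently, suppose that some non-zero multiple of every $\{0,1\}$-valued tensor is the value of a diagram. Then no bounded scheme is a convergent presentation, and no bounded set of rules is a convergent presentation modulo any collection of Frobenius algebras.
\end{thm}
\begin{proof}
Suppose that an $r$-local system covers $T_p$, and take $D$ from Lemma~\ref{lem:chiral}. Its value is invariant under cyclic permutations of the three distinguished legs. Among any three bits two are equal, so the cyclic group and the full symmetric group have the same orbits on $\{0,1\}^3$. The value of $D$ is therefore invariant under exchanging the first two distinguished legs. By Lemma~\ref{lem:symmetry}, a symmetry of $D$ induces this exchange, which contradicts Lemma~\ref{lem:chiral}. The second claim follows from Lemma~\ref{lem:system} and Proposition~\ref{prop:local}.
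\end{proof}

\begin{cor}
The Clifford+T and full ZX-calculi, the ZH-calculus, the ZW-calculus, and the prop of relations between powers of $\{0,1\}$ have no finite convergent presentation modulo any collection of Frobenius algebras. Nor do they have a convergent presentation by a bounded scheme. This holds for every signature of ordinary generators and spiders.
\end{cor}
\begin{proof}
The first four express all integer tensors~\cite{JPV20,BK19,Had15}. The last is the case of the Boolean semiring.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

Absorbing commutative structure into diagrams removes the most visible obstacle to termination. Theorems~\ref{thm:A} and~\ref{thm:B} show that, for linear relations and the ZX-calculus, this does not lead to convergence. In particular, Knuth--Bendix completion cannot finish successfully in the settings considered here, for any ordering and with any ordinary generators of the calculus added. Termination entered only through the existence of irreducible forms. So the same conclusions hold for confluent systems in which every diagram merely has some terminating reduction.

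Previous results on this question are positive and partial. Kissinger~\cite{Kis08} proved convergence for a limited system of two-coloured spiders. Bonchi et al.\ proved it for non-commutative bimonoids~\cite{pt2,pt3}, and for interacting bialgebras they gave a terminating strategy that reaches a pseudo-normal form~\cite{pt1}. The completeness proof of Backens~\cite{Bac14} likewise uses a form that is not unique. Theorem~\ref{thm:A} shows that these last two procedures cannot be improved to convergent presentations. Unique forms for stabiliser diagrams do exist~\cite{MB22}, but they depend on the order of the legs. Similarly, the convergent presentation of matrices over $\F_2$ due to Lafont and Guiraud~\cite{Laf03,Gui06} treats the crossing as a generator, so that Lemma~\ref{lem:symmetry} does not apply. The confluence result of~\cite{BN23} concerns a subset of the ZX rules in the Heisenberg picture, and is not a presentation in our sense. The closest negative result we know is that of Socher-Ambrosius~\cite{Soc91}, for Boolean algebra in term rewriting.

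Several ingredients of the proofs come from other subjects. Injectivity of $\beta$ and surjectivity of $\partial$ are the observability and controllability of a code realisation in the sense of Forney and Gluesing-Luerssen~\cite{FG12}. For stabiliser diagrams, the elements of $\ker\partial$ are the Pauli webs of~\cite{BLN24}. It is known that the Tanner graph of all parity checks displays every automorphism of a binary code~\cite[Proposition~2.3]{BGH25}; our argument shows that for some codes redundancy cannot be avoided. The group $Q_8\times\Z/3$ is Serre's example of a group with a rational character that is not a virtual permutation character~\cite[Chapter~13]{Ser77}. The use of a threefold rotation to hide a reflection goes back to Tutte's rotors~\cite{Tut74}.

Some cases remain open. For the universal calculi we have not excluded systems with unbounded left-hand sides, although by Corollary~\ref{cor:nonclifford} such a system for the ZX-calculus would have to introduce non-Clifford phases into a phase-free diagram. Theorem~\ref{thm:B} does not cover absorbed monoids with a distinguished root. In Theorem~\ref{thm:A}, we do not know whether marks can be dispensed with for arbitrary stabiliser generators, or outside characteristic two. Finally, both proofs cut wires freely, so neither applies to acyclic diagrams with convex matching, where we have only Proposition~\ref{prop:onesided}. For automation, the results point towards strategies that may inspect the order of the boundary, and towards confluence up to changes of basis such as pivoting.

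\appendix

\section{Spider fusion}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:fusion}]
Every step lowers the total number of vertices and ports. By Newman's lemma it suffices to check local confluence. Steps on disjoint sets of vertices commute, and the overlaps are as follows.
\begin{itemize}
\item Two fusions, by (M1) or (F1), that share one vertex can be performed in either order, merging all three vertices.
\item Two fusions that share both vertices give isomorphic results: one vertex, on which the unused wire is a loop.
\item Deleting a loop commutes with a fusion and with deleting another loop.
\item If (M2) or (F3) applies to a vertex that takes part in a fusion, it gives the same result as that fusion.
\item If (F2) and (F3) apply to the same vertex, they give $s^0_0$ and an unmarked circle, which are joined by (F4). \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
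Take a bound $r\geq 3$ for $\R$. For a pattern $(A,W)$ of $D$, let $D[A,W]$ be the diagram with vertices $A$ and wires $W$, in which every remaining port is joined to a leg of its own by an unmarked wire. It is a factor of $D$.

Write $D_1\sqsubseteq D_2$ if, for some context $C$, the diagram $C[D_1]$ is $\equiv$-equivalent to $D_2$ together with some bare wires. This relation is transitive. If $D_2$ has a leg, the extra wires can be spliced onto it, so that $D_1\sqsubseteq D_2$ implies $C[D_1]\equiv D_2$ for some $C$.

Let $N$ be reduced and irreducible, with at least one leg, and suppose that all $r$-patterns of $D$ occur in $N$. We must show that $D$ is reduced and irreducible.

\textit{Bounded schemes.} Here $\St$ is empty. If $D=C[l]$ for a left-hand side $l$, then the vertices of $l$ and its wires that do not end in legs form an $r$-pattern of $D$. An occurrence of this pattern in $N$ shows that $l_1\sqsubseteq N$, where $l_1$ arises from $l$ by changing the numbers of legs at spiders that have, and keep, more than $2r$ ports. So $l_1$ is a left-hand side and $N$ is reducible, a contradiction.

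\textit{Frobenius algebras.} A redex of (F1)--(F4) in $D$ is a pattern with at most three elements, and its occurrence in $N$ would be a redex. So $D$ is reduced. Suppose that $D\equiv C[l]$ for a left-hand side $l$. Then $C[l]$ rewrites to $D$ by the rules of $\St$. We claim that each diagram $M$ in this sequence has an $r$-pattern $(A,W)$ with $l\sqsubseteq M[A,W]$, in which every vertex outside the Frobenius algebras comes from $l$.

For $M=C[l]$, take the vertices of $l$ and its wires that do not end in legs. Now consider a step from $M$ to $M'$. If it involves no vertex of $A$, keep the pattern. Otherwise define $(A',W')$ as follows.
\begin{itemize}
\item For (F1), replace the one or two affected vertices of $A$ by the fused vertex, and drop the fusing wire if it is in $W$.
\item For (F2), drop the loop if it is in $W$.
\item For (F3), drop the vertex and its wires. Add the resulting wire if all wires at the vertex were in $W$.
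\item For (F4), replace the vertex by the circle.
\end{itemize}
The size of the pattern does not grow. In each case, a context supplies the part of the redex that is missing from $M[A,W]$. Performing the step then gives $M'[A',W']$, up to marks at the legs and possibly a bare wire. Hence $M[A,W]\sqsubseteq M'[A',W']$, which proves the claim.

So $l\sqsubseteq D[A,W]$ for such a pattern of $D$. Let $(A_1,W_1)$ be an occurrence of it in $N$. Vertices of $l$ have at most $2r$ ports. Therefore $D[A,W]$ and $N[A_1,W_1]$ differ only in the numbers of legs at Frobenius spiders with more than $2r$ ports, and each such spider has at least one leg. Join all its legs, by wires of mark $\varepsilon$, to a new spider of phase $0$ with the desired number of further legs. Rules (F1) and (F2) then produce the corresponding spider of $N[A_1,W_1]$. We conclude that
\[
l\sqsubseteq D[A,W]\sqsubseteq N[A_1,W_1]\sqsubseteq N ,
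\]
so $N$ is reducible modulo $\St$, a contradiction.
\end{proof}

\end{document}
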